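\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\bM}{\boldsymbol M}
\newcommand{\bN}{\boldsymbol N}
\newcommand{\bL}{\boldsymbol L}
\newcommand{\bE}{\boldsymbol E}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[A direct reduction to the $e(3)$-bracket]{A direct reduction of Chaplygin-type Poisson structures to the $e(3)$-bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bolsinov--Borisov--Mamaev theorem which reduces the Poisson brackets of Chaplygin systems on $S^2\times\mathbb R^3$ to the Lie--Poisson $e(3)$-bracket. The proof rests on one elementary vector identity. The original statement needs a correction: an isomorphism exists if and only if a certain mean value over the sphere is non-zero. This condition holds for the Chaplygin ball and the Veselova system. We also obtain the isomorphism in quadratures, on the whole six-dimensional space and in the presence of a gyrostat.
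\end{abstract}

\section*{Introduction}

Chaplygin's reducing multiplier~\cite{chap} is a change of time which makes certain nonholonomic systems Hamiltonian. For the Chaplygin ball and the Veselova system, the resulting Poisson brackets are non-linear~\cite{bm01,bm05}. A.\,V.\,Bolsinov, A.\,V.\,Borisov and I.\,S.\,Mamaev~\cite{bbm} placed both problems in a family of brackets $\mathbf P_{g,f}$ depending on two functions. Their main result~\cite[Theorem~3]{bbm} asserts that, on the level $\bgamma^2=1$, each member of the family is isomorphic to the $e(3)$-bracket. For the Chaplygin ball, explicit reducing transformations with singularities at the poles of the sphere had been found by A.\,V.\,Tsiganov~\cite{ts1,ts2}.

The argument of~\cite{bbm} depends on a formula for the action of an infinite-dimensional group of transformations on the pairs $(g,f)$, whose verification is omitted there. In this paper we do without that formula. We substitute $\bN=g^{-1}\bM+(\bM,\bgamma)\bv(\bgamma)$ with an unrestricted vector field $\bv$, and compute the brackets of $\bN$ from the Leibniz rule and the expansion of a double vector product. A suitable $\bv$ is then checked in two lines. The complete proof, with all computations, is Section~\ref{s2}.

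The theorem cannot be proved exactly as stated in~\cite{bbm}, because it is false for $g=1$, $f=-1$. We prove it for every pair $(g,f)$ for which it is true, and show in Section~\ref{s3} that the remaining pairs admit no isomorphism of any kind. Section~\ref{s4} contains extensions which are not needed for the main proof.

\section{The brackets and their mean value}\label{s1}

Let $g(\bgamma)>0$ and $f(\bgamma)$ be smooth functions near the unit sphere $S^2\subset\mathbb R^3$, and write $\nabla=\partial/\partial\bgamma$. In the variables $(\bM,\bgamma)$, the Poisson structures in question are
\begin{equation}\label{P}
\mathbf P_{g,f}=g\left(\begin{array}{cc}\mathbf M&\bGamma\\ \bGamma&0\end{array}\right)
+(\nabla g-f\bgamma,\bM)\left(\begin{array}{cc}\bGamma&0\\0&0\end{array}\right)\!,
\end{equation}
where $\mathbf M\boldsymbol a=\bM\times\boldsymbol a$ and $\bGamma\boldsymbol a=\bgamma\times\boldsymbol a$. The $e(3)$-bracket is $\mathbf P_{1,0}$. Throughout we put
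\[
\rho=g^{-1},\qquad \phi=f\rho^2,\qquad s=(\bM,\bgamma).
\]
The matrix~\eref{P} annihilates the gradients of $\bgamma^2$ and $s$, so these are Casimir functions. In particular, the bracket restricts to the level $\bgamma^2=1$.

For a vector function $\boldsymbol X$, let $\langle\boldsymbol X\rangle=(\{X_2,X_3\},\{X_3,X_1\},\{X_1,X_2\})$, and let $\bL$ be the operator $\bgamma\times\nabla$. Since $\nabla\rho=-\rho^2\nabla g$, definition~\eref{P} says that functions of $\bgamma$ commute with each other and
\begin{equation}\label{rel}
\rho\{M_i,\psi(\bgamma)\}=L_i\psi,\qquad
\rho^2\langle\bM\rangle=-\rho\bM+(\nabla\rho,\bM)\bgamma+s\phi\bgamma.
\end{equation}
Thus variables $(\bN,\bgamma)$ obey the $e(3)$ relations exactly when
\begin{equation}\label{e3}
\{N_i,\psi(\bgamma)\}=L_i\psi,\qquad \langle\bN\rangle=-\bN.
\end{equation}

The \textit{mean value} of the bracket is the number
\begin{equation}\label{c}
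c=\frac1{4\pi}\int_{S^2}B\,d\sigma,\qquad
B=\rho+(\bgamma,\nabla\rho)+\bgamma^2\phi,
\end{equation}
where $d\sigma$ is the area form. It is positive in both examples of~\cite{bbm}.

\medskip
\textbf{The Chaplygin ball.} Here $\rho=\big(\mathcal D^{-1}-(\bgamma,\mathbf A\bgamma)\big)^{-1/2}$ and $f=0$, with a constant $\mathcal D>0$ and a constant diagonal matrix $\mathbf A$. Hence $B=\rho+(\bgamma,\mathbf A\bgamma)\rho^3=\mathcal D^{-1}\rho^3>0$.

\medskip
\textbf{The Veselova system.} Here $\rho=f=(\bgamma,\widehat{\mathbf A}\bgamma)^{-1/2}$, with $\widehat{\mathbf A}$ constant and positive definite. As $\rho$ is homogeneous of degree $-1$, we get $B=\rho^3>0$ on $S^2$.

\section{Construction of the isomorphism}\label{s2}

We look for new momenta in the form
\begin{equation}\label{N}
\bN=\rho\bM+s\,\bv(\bgamma).
\end{equation}

\begin{proposition}\label{p1}
For any smooth $\bv$ we have $\{N_i,\psi(\bgamma)\}=L_i\psi$ and
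\begin{equation}\label{key}
\fl\langle\bN\rangle=-\bN+s\,\bE(\bv),\qquad
\bE(\bv)=\nabla\big(\rho+(\bv,\bgamma)\big)+(\phi-\dv\bv)\bgamma.
\end{equation}
\end{proposition}

{\bf Proof.} Since $s$ is a Casimir function, \eref{rel} gives the first assertion, and the Leibniz rule gives
\[
\{N_i,N_j\}=\rho^2\{M_i,M_j\}+(L_i\rho)M_j-(L_j\rho)M_i+s(L_iv_j-L_jv_i).
\]
In vector form, $\langle\bN\rangle=\rho^2\langle\bM\rangle+(\bgamma\times\nabla\rho)\times\bM+s\,(\bgamma\times\nabla)\times\bv$. The double vector products are
\[
\eqalign{
(\bgamma\times\nabla\rho)\times\bM=s\nabla\rho-(\nabla\rho,\bM)\bgamma,\\
(\bgamma\times\nabla)\times\bv=\sum_j\gamma_j\nabla v_j-\bgamma\dv\bv
=\nabla(\bv,\bgamma)-\bv-\bgamma\dv\bv.
}
\]
Inserting $\rho^2\langle\bM\rangle$ from~\eref{rel}, we see that the terms $(\nabla\rho,\bM)\bgamma$ cancel and~\eref{key} remains.~$\blacksquare$

\medskip
To make $\bE(\bv)$ vanish we use one textbook fact: a smooth function on $S^2$ with zero mean is the spherical Laplacian of a smooth function~\cite[Chapter~6]{warner}. Choose $u$ with
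\[
\Delta_{S^2}u=B-c
\]
and extend it to be constant along rays. Then $(\bgamma,\nabla u)=0$ for all $\bgamma\ne0$, and $\dv\nabla u=B-c$ on $S^2$.

\begin{theorem}\label{t1}
Let $\bv=(c-\rho)\bgamma+\nabla u$. On the level $\bgamma^2=1$, the map $\Psi\colon(\bM,\bgamma)\mapsto(\bN,\bgamma)$ defined by~\eref{N} is a Poisson map from $\mathbf P_{g,f}$ to $\mathbf P_{1,0}$, and $(\bN,\bgamma)=cs$. If $c\ne0$, then $\Psi$ is an isomorphism.
\end{theorem}

{\bf Proof.} Near the sphere, $\rho+(\bv,\bgamma)=c+(c-\rho)(\bgamma^2-1)$. On the sphere itself, therefore, $(\bN,\bgamma)=cs$ and
\[
\eqalign{
\nabla\big(\rho+(\bv,\bgamma)\big)=2(c-\rho)\bgamma,\\
\dv\bv=3(c-\rho)-(\bgamma,\nabla\rho)+B-c=2(c-\rho)+\phi.
}
\]
So $\bE(\bv)=0$ on $S^2$, and Proposition~\ref{p1} gives~\eref{e3}. If $c\neq0$, the linear map $\bM\mapsto\bN$ has the inverse $\bM=g\big(\bN-c^{-1}(\bN,\bgamma)\bv\big)$, which is smooth in $\bgamma$.~$\blacksquare$

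\medskip
{\bf Remark.} The map $\Psi$ belongs to the class of transformations introduced in~\cite{bbm}, and the equation for $u$ corresponds to the search for a primitive of a 2-form made there. The simplification lies in identity~\eref{key}, which is short because $\bM$ is never split into tangential and normal parts. Particular substitutions of the form~\eref{N} occur in~\cite{ts1,ts2}. The effect of a shift $\bM\mapsto\bM+\bv(\bgamma)$ on the $e(3)$-bracket is written out in components in~\cite{bt}.

\section{The exceptional case $c=0$}\label{s3}

We now show that the condition $c\ne0$ cannot be removed. For $\bgamma\ne0$ the matrix~\eref{P} has rank~4: its off-diagonal blocks have rank~2, its lower right block is zero, and there are two independent Casimir functions. Hence its symplectic leaves on the level $\bgamma^2=1$ are the connected manifolds
\[
\mathcal M_b=\{\bgamma^2=1,\ s=b\},\qquad b\in\mathbb R.
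\]
The obstruction is the Dirac monopole carried by the leaves of $e^*(3)$, see S.\,P.\,Novikov~\cite{nov}. The same magnetic flux serves as motivation in~\cite{bbm}. We include its computation.

\begin{theorem}\label{t2}
If $c=0$, then no diffeomorphism of the level $\bgamma^2=1$ takes $\mathbf P_{g,f}$ to $\mathbf P_{1,0}$.
\end{theorem}

{\bf Proof.} Consider the leaf $(\bN,\bgamma)=b$ of $\mathbf P_{1,0}$, with symplectic form $\omega$. The sphere $\Sigma=\{\bN=b\bgamma\}$ is a deformation retract of this leaf. The Hamiltonian vector fields $X_i$ of the functions $N_i$ rotate $\bN$ and $\bgamma$ together about the coordinate axes, so they span the tangent planes of $\Sigma$. On $\Sigma$, up to the sign convention for $\omega$,
\[
\omega(X_i,X_j)=\{N_i,N_j\}=-b\,\varepsilon_{ijk}\gamma_k=-b\,d\sigma(X_i,X_j).
\]
Thus $\omega|_\Sigma=-b\,d\sigma$, and $\omega$ is exact if and only if $b=0$.

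On $\mathcal M_b$ the Poisson map $\Psi$ of Theorem~\ref{t1} reads $\bN=\rho\bM+b\bv$. Whatever the value of $c$, this is a diffeomorphism onto the leaf $(\bN,\bgamma)=cb$, and hence a symplectomorphism. If $c=0$, it follows that all leaves of $\mathbf P_{g,f}$ are exact, whereas $\mathbf P_{1,0}$ has non-exact leaves.~$\blacksquare$

\medskip
Thus \textit{$\mathbf P_{g,f}$ is isomorphic to the $e(3)$-bracket on the level $\bgamma^2=1$ if and only if $c\ne0$}.

\medskip
{\bf Remark.} For $g=1$ and $f=-1$ we have $B=0$ on $S^2$, so $\mathbf P_{1,-1}$ is a counterexample to the unrestricted statement. In~\cite{bbm}, Proposition~2 requires the constant $c$ to be non-zero, but the solvability condition in the proof of Theorem~3 forces it to take the value~\eref{c}. The argument given there thus also covers only the case $c\ne0$.

\section{Extension to the whole space and to a gyrostat}\label{s4}

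Identity~\eref{key} does not require $\bgamma^2=1$, and the equation $\bE(\bv)=0$ can be solved on all spheres at once, in quadratures. This also removes the appeal to the Laplacian in Section~\ref{s2}. The method is the classical one of averaging a homotopy formula over a compact group, cf.~\cite{ce}.

Let the functions of $\bgamma$ be defined on a rotation-invariant open set $U\subset\mathbb R^3$, which may contain the origin. Write $\overline\psi(\bgamma)=\int_{SO(3)}\psi(R\bgamma)\,dR$, where $dR$ is the Haar probability measure. This is a smooth function which depends only on $r=|\bgamma|$. In particular, $\overline B=c$ for $r=1$.

Let $\bxi$, $|\bxi|\le\pi$, be the rotation vector of $R$; it is unique outside the null set of half-turns. Let $R^t$ be the rotation with vector $t\bxi$, and put $\psi_t(\bgamma)=\psi(R^t\bgamma)$. Then $\partial_t\psi_t=(\bxi\times\bgamma,\nabla\psi_t)$.

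\begin{proposition}\label{p2}
For arbitrary smooth functions $\rho$ and $\phi$ on $U$, set
\[
\bw=\int_{SO(3)}\int_0^1(\nabla\rho_t+\phi_t\bgamma)\times\bxi\;dt\,dR,
\qquad \bz=\nabla\overline\rho+\overline\phi\,\bgamma.
\]
Then $\bv=\bw+\bz$ is smooth on $U$ and satisfies $\bE(\bv)=0$ and $\rho+(\bv,\bgamma)=\overline B$.
\end{proposition}

{\bf Proof.} Since $\bxi$ is bounded, we may differentiate under the integral sign. The integrand has scalar product $\partial_t\rho_t$ with $\bgamma$, and its divergence is $-\partial_t\phi_t$. Integrating, we find
\[
\rho+(\bw,\bgamma)=\overline\rho,\qquad \phi-\dv\bw=\overline\phi,
\]
so $\bE(\bw)=\bz$. Away from the origin $\bz=a(r)\bgamma$ for some function $a$, and therefore
\[
\fl\bE(\bv)-\bE(\bw)=\nabla(\bz,\bgamma)-\bgamma\dv\bz=(2a+ra')\bgamma-(3a+ra')\bgamma=-\bz.
\]
By continuity, $\bE(\bv)=0$ on all of $U$. Finally, $\rho+(\bv,\bgamma)=\overline\rho+(\bgamma,\nabla\overline\rho)+\bgamma^2\overline\phi=\overline B$.~$\blacksquare$

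\medskip
This gives the precise form of the remark which follows Theorem~3 in~\cite{bbm}.

\begin{theorem}\label{t3}
If $\overline B$ has no zeros in $U$, then $\mathbf P_{g,f}$ is isomorphic to $\mathbf P_{1,0}$ on $\mathbb R^3\times U$. For $U=\mathbb R^3$ this condition is also necessary.
\end{theorem}

{\bf Proof.} With $\bv$ from Proposition~\ref{p2}, formula~\eref{N} defines a Poisson map by Proposition~\ref{p1}, and $(\bN,\bgamma)=\overline Bs$. If $\overline B$ has no zeros, the inverse is as in Theorem~\ref{t1}, with $\overline B$ in place of $c$.

Now let $U=\mathbb R^3$. The four-dimensional leaves are $\{|\bgamma|=r,\ s=b\}$ with $r>0$. As in the proof of Theorem~\ref{t2}, such a leaf is exact if and only if $\overline B(r)b=0$. For $\mathbf P_{1,0}$ the union of these exact leaves is the smooth hypersurface $\{s=0,\ \bgamma\ne0\}$. Suppose that $\overline B(r_0)=0$; then $r_0>0$, because $\overline B(0)=\rho(0)>0$. The corresponding union for $\mathbf P_{g,f}$ contains both $\{s=0,\ \bgamma\neq0\}$ and $\{|\bgamma|=r_0\}$. These meet transversally, so the union is not a smooth hypersurface and no isomorphism exists.~$\blacksquare$

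\medskip
{\bf Remark.} The gyrostatic bracket of~\cite[Section~4]{bbm} is obtained from~\eref{P} by replacing $\bM$ with $\bM'=\bM+\boldsymbol k$, $\boldsymbol k={\rm const}$, in the block $\mathbf M$ and subtracting $\Phi(\bgamma)\bGamma$ from the upper left block. Relations~\eref{rel} then hold for $\bM'$ and the Casimir function $s'=(\bM',\bgamma)$, with an extra term $\chi\bgamma$ on the right of the second one, where $\chi=\rho^2\Phi-(\nabla\rho+\phi\bgamma,\boldsymbol k)$. For $\bN=\rho\bM'+s'\bv+\bv_1(\bgamma)$, the computation of Proposition~\ref{p1} gives
\[
\langle\bN\rangle=-\bN+s'\bE(\bv)+\nabla(\bv_1,\bgamma)+(\chi-\dv\bv_1)\bgamma.
\]
Take $\bv$ and $\bv_1$ from Proposition~\ref{p2}, applied to the pairs $(\rho,\phi)$ and $(0,\chi)$ respectively. Then~\eref{e3} holds, and the linear part of the map $\bM\mapsto\bN$ is unchanged. So this bracket, too, is isomorphic to the $e(3)$-bracket wherever $\overline B\ne0$.

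\section*{Conclusion and discussion}

The reduction of $\mathbf P_{g,f}$ to the $e(3)$-bracket follows from the single identity~\eref{key}. On the level $\bgamma^2=1$ it is possible exactly when the mean value~\eref{c} is non-zero. The conclusions of~\cite{bbm} about the Chaplygin ball and the Veselova system on this level are therefore unaffected by the correction.

\medskip
We mention two questions.

1. Does a bracket with $c=0$ arise in a natural nonholonomic problem? By Section~\ref{s3}, such a system would have no monopole term at any value of the area integral.

2. The authors of~\cite{bbm} ask about similar brackets whose linear Casimir function differs from $(\bM,\bgamma)$. Is there an analogue of~\eref{key} for them? Any positive answer to their question must exclude brackets all of whose leaves are exact.

\section*{References}
\begin{thebibliography}{10}

\bibitem{chap} Chaplygin S A 1911 On the theory of motion of nonholonomic systems. The reducing-multiplier theorem {\it Mat. Sb.} {\bf 28} 303--14

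\bibitem{bm01} Borisov A V and Mamaev I S 2001 Chaplygin's ball rolling problem is Hamiltonian {\it Math. Notes} {\bf 70} 720--3

\bibitem{bm05} Borisov A V and Mamaev I S 2005 Hamiltonization of nonholonomic systems, arXiv:nlin/0509036

\bibitem{bbm} Bolsinov A V, Borisov A V and Mamaev I S 2015 Geometrisation of Chaplygin's reducing multiplier theorem {\it Nonlinearity} {\bf 28} 2307--18 (statements and numbering are quoted from arXiv:1405.5843)

\bibitem{ts1} Tsiganov A V 2012 Simple non-Hamiltonian systems with an invariant measure, arXiv:1206.5061

\bibitem{ts2} Tsiganov A V 2012 On generalized nonholonomic Chaplygin sphere problem, arXiv:1211.3219

\bibitem{warner} Warner F W 1983 {\it Foundations of Differentiable Manifolds and Lie Groups} (New York: Springer)

\bibitem{bt} Borisov A V and Tsiganov A V 2019 On the Chaplygin sphere in a magnetic field, arXiv:1912.00373

\bibitem{nov} Novikov S P 1982 The Hamiltonian formalism and a many-valued analogue of Morse theory {\it Russian Math. Surveys} {\bf 37}(5) 1--56

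\bibitem{ce} Chevalley C and Eilenberg S 1948 Cohomology theory of Lie groups and Lie algebras {\it Trans. Amer. Math. Soc.} {\bf 63} 85--124

\end{thebibliography}

\end{document}
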